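\documentclass[conference,10pt]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{framed}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}{{\bf Lemma}}
\newtheorem{corollary}{{\bf Corollary}}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{Exactly Optimal Index Policies for Functions of Age of Information: Two Classes, but Not Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to schedule sources over a shared wireless channel so as to minimize the time-average of non-decreasing cost functions of Age of Information. Tripathi and Modiano proved that the Whittle index policy is exactly optimal for two sources with reliable channels, and conjectured that an optimal policy has an index structure in general. We extend exact optimality from two sources to two \emph{classes} of sources. For reliable channels, any class sizes and any number of simultaneous transmissions, a maximum-age-first rule with an explicit offset is optimal from every initial state, and it agrees with the Whittle policy after finitely many slots. With more classes and enough channels, the Whittle policy is exactly optimal after a finite warm-up in non-degenerate systems. For two classes with unreliable channels, we prove that an optimal policy has a monotone switching structure. We then disprove the conjecture. With one transmission per slot, no index policy is optimal for three suitably weighted linear costs, which also corrects an earlier result for three sources. With three classes, every index policy can be worse than the optimum by an arbitrarily large factor.
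\end{abstract}

\section{Introduction}

Remote estimation, networked control and monitoring systems all need recent information from many sources that share one wireless medium. Age of Information (AoI), the time since the newest delivered update was generated, measures how stale that information is \cite{kaul}. The loss caused by staleness is often a nonlinear function of age, and it differs from source to source.

For weighted sums of ages, Kadota et al.\ \cite{kadota} showed that serving the oldest source is optimal in symmetric networks. For asymmetric networks they derived a policy based on the Whittle index \cite{whittle}. Its asymptotic optimality for linear costs, as the numbers of sources and channels grow together, is studied in \cite{maatouk,kriouile}.

Tripathi and Modiano \cite{tm} introduced the Whittle index for general non-decreasing costs, and indexability has since been extended to random arrivals \cite{nino}. The main theorem of \cite{tm} is that the Whittle policy is exactly optimal for two sources with reliable channels. That paper also states that some index policy is optimal for three sources. It conjectures that the underlying \emph{strong-switch-type} property holds in general, and asks whether the Whittle policy is always within a constant factor of optimal.

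The reliable problem also appears in periodic maintenance, where the case of two machines was solved in \cite{agh,ab}. With one transmission per slot, evenly spaced cyclic schedules are known to exist when only two different periods or rates are required \cite{holte,altman}. These schedules are built offline. They do not show that a rule which only compares current ages will reach such a schedule. For unreliable channels, Wu et al.\ \cite{wu} state that an optimal policy is monotone in each source's own age. Chen et al.\ \cite{chen} point out a gap in that argument, and use supermodularity to prove a threshold structure for two sensors with discounted cost. Index policies are known to be suboptimal for some other restless bandits \cite{ortner}.

In this work, we determine how far the two-source theorem extends. Call a set of sources with the same cost function and channel reliability a \emph{class}. Our main result, Theorem~\ref{thm:two}, gives an explicit optimal index policy and the optimal cost for two reliable classes of any sizes. The main step is to show that the policy organizes itself into an optimal cycle from every initial state. The other results show what survives beyond this setting, as summarized in Table~\ref{tab:sum}. In particular, the conjecture of \cite{tm} fails already for three sources, and the constant-factor question has a negative answer for \emph{every} index policy.

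\begin{table}[h]
\centering
\caption{Is some index policy optimal for all costs?}
\label{tab:sum}
\begin{tabular}{|l|l|l|}
\hline
Channels & Sources & Answer\\ \hline\hline
reliable & two classes & yes, explicit (Thm.~\ref{thm:two})\\
reliable & three sources & no, even for linear costs (Thm.~\ref{thm:three})\\
reliable & three classes & not within any factor (Thm.~\ref{thm:gap})\\ \hline
unreliable & two sources & yes (Cor.~\ref{cor:two}; see also \cite{chen})\\
unreliable & two classes & no (Thm.~\ref{thm:urno}), but a monotone\\
 & & policy is optimal (Thm.~\ref{thm:ur})\\ \hline
\end{tabular}
\end{table}

Section~\ref{sec:model} gives the model, and Section~\ref{sec:rmab} turns Whittle's relaxation into a test for exact optimality. Sections~\ref{sec:rel} and~\ref{sec:unrel} treat reliable and unreliable channels. Section~\ref{sec:ex} gives two examples in which the Whittle policy itself performs badly. The longer proofs are in the Appendix.

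\section{Model}
\label{sec:model}

There are $N$ sources, each of which can generate an update at any time. In every slot $t\ge1$ the scheduler serves $M<N$ of them. The model of \cite{tm} is the case $M=1$. A transmission by source $i$ succeeds with probability $p_i\in(0,1]$, independently of everything else. The age of source $i$ evolves as
\[
A_i(t+1)=\begin{cases}1,&\text{if $i$ is served successfully in slot $t$,}\\ A_i(t)+1,&\text{otherwise.}\end{cases}
\]
The initial ages are arbitrary positive integers. The channels are \emph{reliable} if every $p_i=1$.

Source $i$ has a non-decreasing cost function $f_i:\mathbb{Z}^+\to[0,\infty)$. The cost of a causal policy $\pi$ is
\[
C(\pi)=\limsup_{T\to\infty}\frac1T\,\mathbb{E}\bigg[\sum_{t=1}^T\sum_{i=1}^N f_i(A_i(t))\bigg],
\]
and $C^*$ is its infimum over policies. In \cite{tm} the sum over sources is taken outside the limit superior. The two conventions agree whenever the individual averages converge.

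When the sources are divided into $K$ classes, class $k$ has $n_k$ sources with consecutive labels. We then also write $f_k$ and $p_k$ for their common cost and reliability.

\begin{framed}
\begin{definition}
\textit{Index Policies}\\
An index policy is given by non-decreasing functions $F_i:\mathbb{Z}^+\to\mathbb{R}$. It serves the $M$ sources with the largest values $F_i(A_i(t))$. Ties go to the older source, and then to the smaller label.
\end{definition}
\end{framed}

If each class uses a single index function, the policy is described by a total \emph{priority order} $\prec$ on pairs $(k,h)$ of a class and an age. This order is increasing in $h$, so each class is served oldest first.

\begin{framed}
\begin{definition}
\textit{Strong-switch-type Policies} \cite{tm}\\
Let $M=1$. A stationary deterministic policy $\pi$ is strong-switch-type if $\pi(x)=i$ implies $\pi(x')=i$ whenever $x'_i\ge x_i$ and $x'_j\le x_j$ for all $j\ne i$.
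\end{definition}
\end{framed}

For $M=1$, every index policy is strong-switch-type. We prove our impossibility results for all strong-switch-type policies, so they also cover any other fixed order for breaking ties.

\section{Restless Multi-Armed Bandit Formulation}
\label{sec:rmab}

Each source is an arm of a restless bandit. Whittle's relaxation \cite{whittle} replaces the limit of $M$ transmissions by a charge $\lambda\ge0$ per transmission. Suppose that the channels are reliable, and let $G_i(h)=\sum_{j=1}^h f_i(j)$. The Whittle index is \cite{tm}
\[
W_i(h)=h f_i(h+1)-G_i(h).
\]
It is non-decreasing in $h$, and $W_i(0)=0$. The \emph{Whittle policy} is the index policy with $F_i=W_i$.

A \emph{gap} of source $i$ consists of the slots after one of its deliveries, up to and including the next. A gap of length $h$ costs $G_i(h)$. Define
\[
\gamma_i(\lambda)=\inf_{h\ge1}\frac{G_i(h)+\lambda}{h},\qquad
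B(\lambda)=\sum_{i=1}^N\gamma_i(\lambda)-\lambda M .
\]
The following lemma is complementary slackness for the relaxation.

\begin{framed}
\begin{lemma}
\label{lem:price}
With reliable channels, $C^*\ge B(\lambda)$ for all $\lambda\ge0$. Suppose that, from some slot on, a schedule serves only sources with $W_i(A_i(t))\ge\lambda$ and leaves unserved only sources with $W_i(A_i(t))\le\lambda$. Then its cost is $B(\lambda)$, and it is optimal.
\end{lemma}
\end{framed}
\begin{IEEEproof}
See Appendix~\ref{pf:price}.
\end{IEEEproof}

To find the right charge for $K$ classes, we use the following procedure.

\begin{framed}
\begin{definition}
\textit{Threshold Procedure}\\
Start with $h_1=\dots=h_K=1$. While $\sum_k n_k/h_k\ge M$, add one to the $h_k$ for which $(k,h_k)$ is lowest in the priority order of the Whittle policy.
\end{definition}
\end{framed}

The procedure takes at least one step, since $N>M$. It stops if all the costs are unbounded, because then so are the indices. When it stops, we name the classes so that the last step raised $h_1$ from $a$ to $a+1$. We write $b_k$ for the final value of $h_k$, $k\ne1$, and set
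\[
\lambda=W_1(a),\qquad r=M-\sum_{k\ne1}\frac{n_k}{b_k}.
\]
The stopping rule gives
\begin{equation}
\label{eq:delta}
\delta:=(a+1)r-n_1>0,\qquad \delta':=n_1-ar\ge0 .
\end{equation}
In particular $r=\delta+\delta'>0$. The procedure passes through the pairs in increasing order, so in the Whittle order
\begin{equation}
\label{eq:mid}
(k,b_k-1)\prec(1,a)\prec(k,b_k),\qquad k\ne1 .
\end{equation}
Here and below, pairs with age $0$ are omitted.

\section{Reliable Channels}
\label{sec:rel}

We begin with two classes, and write $b=b_2$.

\begin{framed}
\begin{theorem}
\label{thm:two}
Consider two classes of any sizes with reliable channels, any non-decreasing costs and any $M<N$. There is an index policy that is optimal from every initial state, and $C^*=\max_{\lambda\ge0}B(\lambda)$. More precisely:

(i) If the threshold procedure stops, then every index policy whose priority order satisfies
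\begin{equation}
\label{eq:chain}
\begin{split}
(1,a-1)\prec(2,b-1)&\prec(1,a)\\&\prec(2,b)\prec(1,a+1)
\end{split}
\end{equation}
is optimal from every initial state. One such policy is
\begin{equation}
\label{eq:offset}
F_1(h)=h-a,\qquad F_2(h)=h-b+\tfrac12 .
\end{equation}
With $\lambda=W_1(a)$, the optimal cost is
\[
C^*=n_1f_1(a+1)+n_2\frac{G_2(b)+\lambda}{b}-\lambda M .
\]

(ii) If the procedure does not stop, then exactly one threshold, say $h_2$, stays bounded. Always serving the $M$ oldest sources of class 2 is optimal.

In both cases, all but finitely many decisions are those that the Whittle policy takes in the same state.
\end{theorem}
\end{framed}
\begin{IEEEproof}
See Appendix~\ref{pf:two}.
\end{IEEEproof}

The policy \eqref{eq:offset} is maximum-age-first with an offset between the classes. The costs enter it only through the integer $b-a$.

By \eqref{eq:mid}, the Whittle policy always satisfies the two middle relations of \eqref{eq:chain}. It is therefore optimal from every initial state if also
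\[
W_1(a-1)<W_2(b-1)\quad\text{and}\quad W_2(b)<W_1(a+1).
\]
For linear costs we have $W_k(h+1)/W_k(h)=1+2/h$, so this holds whenever $a\le b-2$. Section~\ref{sec:ex} shows that the outer relations cannot simply be dropped.

Lemma~\ref{lem:price} also extends the two-source theorem to a setting with arbitrarily many different costs. The case $M=1$ below is \cite[Theorem 3]{tm}.

\begin{framed}
\begin{theorem}
\label{thm:one}
With reliable channels and $N=M+1$, the Whittle policy is optimal from every initial state, for all costs and however ties are broken.
\end{theorem}
\end{framed}
\begin{IEEEproof}
Label the sources so that $W_1(1)\le W_2(1)\le\cdots$, and put $\lambda=W_2(1)$. The policy leaves out a source of smallest index. From slot 2 on, source 1 or source 2 has age 1, so the smallest index is at most $\lambda$. Only source 1 can have an index below $\lambda$, and in that case it is left out. Now apply Lemma~\ref{lem:price}.
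\end{IEEEproof}

For more classes, exact optimality persists when class 1 has enough slack to absorb the rounding errors of the others.

\begin{framed}
\begin{theorem}
\label{thm:K}
Consider $K\ge2$ classes with reliable channels. Suppose that the threshold procedure stops and that
\[
\min\{\delta,\delta'\}\ge K-2 .
\]
Let $H=\max\{a+1,b_2,\dots,b_K\}$. From every initial state, an explicit warm-up of $H-1$ slots followed by the Whittle policy is exactly optimal.
\end{theorem}
\end{framed}
\begin{IEEEproof}
See Appendix~\ref{pf:K}. The warm-up is a balanced schedule in the spirit of \cite{holte,altman}.
\end{IEEEproof}

The condition always holds for $K=2$. Multiplying $M$ and all the $n_k$ by an integer $s$ leaves $a$ and the $b_k$ unchanged, and multiplies $\delta$ and $\delta'$ by $s$. Hence, in the non-degenerate case $\delta'>0$, the optimality gap after the warm-up is exactly zero for all $s\ge(K-2)/\min\{\delta,\delta'\}$.

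\subsection{Properties of an Optimal Policy}

It is natural to hope that Theorem~\ref{thm:two} holds for any number of classes, with a suitable choice of index. This is false, even for weighted sums of ages.

\begin{framed}
\begin{theorem}
\label{thm:three}
Let $M=1$ and $N\ge3$, with reliable channels. Let $f_1(x)=60x$, $f_2(x)=10x$, $f_3(x)=x$, and $f_i(x)=\varepsilon x$ for $i>3$, where $\varepsilon>0$ is small enough. There is an $\eta>0$ such that every strong-switch-type policy, from every initial state, has cost at least $C^*+\eta$.
\end{theorem}
\end{framed}
\begin{IEEEproof}
See Appendix~\ref{pf:three}.
\end{IEEEproof}

For $N=3$, an optimal cycle is
\begin{equation}
\label{eq:cycle}
3,1,2,1,1,2,1,1,1,2,1 .
\end{equation}
It serves source 2 in state $(1,3,5)$ and source 1 in state $(1,3,8)$. The choice between sources 1 and 2 thus depends on the age of source 3.

The proof shows that every optimal cycle has such a pair of states. So Theorems 4 and 5 and Corollary 1 of \cite{tm} do not hold for three sources. The proof of Theorem 4 there builds two new cycles from a pair of violating states. The two constructions need the age of a third source to be ordered in opposite ways, and only one ordering is available. The two-source theorem is not affected.

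One might still expect the best index policy to be within a constant factor of optimal. This also fails as soon as there is a third class.

\begin{framed}
\begin{theorem}
\label{thm:gap}
Let $M=1$, and let $P$ be a positive multiple of 12. There are five sources in three classes, with reliable channels, such that $C^*\le3/(P-1)$, while every strong-switch-type policy, from every initial state, has cost at least $1/25$.
\end{theorem}
\end{framed}
\begin{IEEEproof}
See Appendix~\ref{pf:gap}.
\end{IEEEproof}

In this example, a rarely served source can be fitted in cheaply only if the other sources are rearranged in advance. Under an index policy, its growing age cannot trigger that rearrangement. Adding $1/P$ to every cost function makes the costs strictly positive and keeps the ratio unbounded.

\section{Unreliable Channels}
\label{sec:unrel}

Now let $M=1$, and consider two classes with arbitrary reliabilities $p_1$ and $p_2$. Write the state as $(x,y)$, where $x$ and $y$ list the ages of the two classes in non-decreasing order. We write $(x,y)\sqsubseteq(x',y')$ if $x\le x'$ and $y\ge y'$ coordinatewise. The strong-switch-type property holds at the level of classes.

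\begin{framed}
\begin{theorem}
\label{thm:ur}
For two classes of any sizes, with any reliabilities and any non-decreasing costs, there is a stationary policy with the following properties.

(i) It is optimal from every initial state.

(ii) It serves an oldest source of the class it selects.

(iii) If it selects class 1 in state $s$, then it selects class 1 in every state $s'\sqsupseteq s$.
\end{theorem}
\end{framed}
\begin{IEEEproof}
See Appendix~\ref{pf:ur}.
\end{IEEEproof}

No growth condition on the costs is needed. The theorem extends the two-sensor threshold structure of \cite{chen}, in our channel model, to classes of any size and to average cost.

\begin{framed}
\begin{corollary}
\label{cor:two}
For two sources with any reliabilities and any non-decreasing costs, an index policy is optimal.
\end{corollary}
\end{framed}
\begin{IEEEproof}
By (iii), source 1 is served exactly when $y\le\theta(x)$, for a non-decreasing $\theta$ with values in $\{0,1,\dots,\infty\}$. Take $F_1(x)=\arctan(\theta(x)+\frac12)$ and $F_2(y)=\arctan y$.
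\end{IEEEproof}

For larger classes, the selection in Theorem~\ref{thm:ur} may depend on all the ages. In contrast with Theorem~\ref{thm:two}, this dependence cannot be removed.

\begin{framed}
\begin{theorem}
\label{thm:urno}
Let $N=3$ and $p_1=p_2=p_3=1/2$. Let $f_1(x)=f_2(x)=\ind{x\ge5}$ and $f_3(x)=2\cdot\ind{x\ge2}$. Then $C^*=59/26$. There is an $\eta>0$ such that every strong-switch-type policy, from every initial state, has cost at least $C^*+\eta$.
\end{theorem}
\end{framed}
\begin{IEEEproof}
See Appendix~\ref{pf:urno}.
\end{IEEEproof}

\section{Examples}
\label{sec:ex}

In Theorem~\ref{thm:two} and Corollary~\ref{cor:two}, the optimal index cannot always be taken to be the Whittle index. Both examples have $M=1$.

\emph{Three reliable sources in two classes.} Let $f_1$ take the values $0,\varepsilon,1,1,\dots$, with $0<\varepsilon<1$, and let $f_2(x)=f_3(x)=\ind{x\ge5}$. Source 1 has Whittle index $\varepsilon$ at age 1 and $2-\varepsilon$ afterwards. Sources 2 and 3 have index $0$ up to age 3 and $4$ afterwards.

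From the state $(1,1,1)$, the Whittle policy enters the cycle $2,3,1,1$, whose cost is $(1+\varepsilon)/4$. The threshold procedure gives $a=2$ and $b=4$. The policy \eqref{eq:offset} reaches the cycle $1,2,1,3$, whose cost is $\varepsilon/2$. The ratio is unbounded as $\varepsilon\to0$, so Theorem~\ref{thm:one} does not extend to $N=M+2$.

\emph{Two sources, one of them unreliable.} Let $p_1=1$ and $p_2=1/2$, and let $m$ be a positive multiple of 4. Let $f_1$ take the values $0,1,4^m,4^m,\dots$, and let $f_2(x)=2^m\ind{x>2m}$. Alternating between the sources costs $3/2$.

The Whittle index for reliability $p$ is \cite{tm}
\[
W(h)=p^2h\sum_{k\ge1}f(h+k)(1-p)^{k-1}-p\sum_{j=1}^hf(j).
\]
This gives $W_2(h)=h2^{h-m-1}$ for $h\le2m$, and $W_2(h)=m2^m$ afterwards. Also $W_1(1)=1$ and $W_1(2)>m2^m$.

So source 2 is never tried at ages up to $m/2$, and never in two consecutive slots. From age $m+1$ on, it is tried in every other slot. Each of its gaps therefore has mean length at most $m+4$, and exceeds $2m$ with probability at least $2^{-3m/4}$. By the renewal-reward theorem, the Whittle policy costs at least $2^{m/4}/(m+4)$, which is unbounded in $m$.

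\section{Conclusion}

For reliable channels, exact optimality of index policies extends from two sources to two classes of any size, with an explicit policy. For unreliable channels, two classes still have a monotone optimal policy, but an index form is guaranteed only for two sources. With three classes and one transmission per slot, index policies have no constant-factor guarantee.

Several questions remain. Theorem~\ref{thm:gap} uses five sources, and we have not determined whether the best index policy is within a constant factor of optimal for three or four reliable sources. Theorem~\ref{thm:ur} gives the structure of an optimal policy but no closed form, and we have proved it only for $M=1$.

\appendix

\subsection{Proof of Lemma~\ref{lem:price}}
\label{pf:price}

Fix a source and drop its subscript. Cut slots $1,\dots,T$ after each of its services. A piece of length $h$ costs at least $G(h)\ge\gamma h-\lambda$, and every piece except possibly the last ends with a service. Hence the cost of the source, plus $\lambda$ times its number of services, is at least $\gamma T-\lambda$. Summing over sources gives a total cost of at least $B(\lambda)T-N\lambda$.

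For the second claim, we use the identity
\begin{equation}
\label{eq:diff}
\frac{G(h+1)+\lambda}{h+1}-\frac{G(h)+\lambda}{h}=\frac{W(h)-\lambda}{h(h+1)} .
\end{equation}
Since $W$ is non-decreasing, $G(g)+\lambda=\gamma g$ whenever $W(g-1)\le\lambda\le W(g)$. By hypothesis, this holds for the length $g$ of every gap that begins late enough.

It remains to bound unfinished gaps. In every late slot, the current age $g$ satisfies $W(g-1)\le\lambda$. Convexity of $G$ then gives, for all $h\ge1$,
\[
G(h)\ge G(g-1)+(h-g+1)f(g)\ge hf(g)-\lambda .
\]
So $f(g)\le\gamma$, and each late slot of an unfinished gap costs at most $\gamma$. The cost of the source plus its charges is therefore at most $\gamma T+O(1)$. There are exactly $MT$ services in total, so the average cost is at most $B(\lambda)$.

\subsection{Proof of Theorem~\ref{thm:two}}
\label{pf:two}

Let $S_k(t,h)$ be the number of class-$k$ transmissions in slots $t-h+1,\dots,t$. We call a class \emph{silent} in a slot if none of its sources is served.

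\begin{lemma}
\label{lem:win}
Suppose that the channels are reliable, that class $k$ is served oldest first, and that $t\ge h$.

(a) $S_k(t,h)<n_k$ if and only if a class-$k$ source of age at least $h$ is left unserved in slot $t$.

(b) If a class-$k$ source of age less than $h$ is served in slot $t$, then $S_k(t,h)>n_k$. The converse holds if class $k$ is not silent in slot $t$.
\end{lemma}
\begin{IEEEproof}
When a source is served for the second time within a window of slots, every source of its class not yet served in that window is older, and so is served as well. Thus the number of distinct class-$k$ sources served in the window is $\min\{n_k,S_k(t,h)\}$. Some source is served twice exactly when $S_k(t,h)>n_k$. This gives (a) and the first part of (b).

For the converse, suppose that the class is not silent and that all its sources served in slot $t$ have age at least $h$. None of them was served earlier in the window. Hence no source was served twice before slot $t$, and none is served for a second time in slot $t$.
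\end{IEEEproof}

We first prove (i). Fix a policy satisfying \eqref{eq:chain} and any initial state. Put $\sigma=n_2/b=M-r$, and define
\[
Z(t)=S_1(t,t)-rt .
\]
By \eqref{eq:delta}, for $t>\max\{a+1,b\}$,
\begin{align*}
Z(t)-Z(t-1)&=S_1(t,1)-r\ \ge\ -r,\\
Z(t)-Z(t-b)&=n_2-S_2(t,b),\\
Z(t)-Z(t-a)&=S_1(t,a)-n_1+\delta',\\
Z(t)-Z(t-a-1)&=S_1(t,a+1)-n_1-\delta .
\end{align*}

\emph{Step 1: the schedule is eventually periodic.}
Suppose that $Z(t)>Z(t-b)$. By Lemma~\ref{lem:win}(a), a class-2 source of age at least $b$ is left unserved. Since $(1,a)\prec(2,b)$, every class-1 source that is served has age at least $a+1$. So either class 1 is silent or $S_1(t,a+1)\le n_1$. In both cases,
\begin{equation}
\label{eq:up}
Z(t)\le\max\{Z(t-1)-r,\ Z(t-a-1)-\delta\}.
\end{equation}

Suppose instead that $Z(t)<Z(t-b)$, so that $S_2(t,b)>n_2$. If class 2 is silent, then $Z(t)=Z(t-1)+\sigma$. Otherwise, by Lemma~\ref{lem:win}(b), a class-2 source of age less than $b$ is served. Since $(2,b-1)\prec(1,a)$, no class-1 source of age at least $a$ is left unserved. Hence
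\begin{equation}
\label{eq:down}
S_1(t,a)\ge n_1,
\end{equation}
and so $Z(t)\ge Z(t-a)+\delta'$.

It follows that $Z(t)$ always lies between the minimum and the maximum of its previous $\max\{a+1,b\}$ values. Thus $Z$ is bounded. As $r$ and $\sigma$ are positive, there is an $h$ with $S_k(t,h)\ge n_k$ for both classes and all $t\ge h$. By Lemma~\ref{lem:win}(a), the ages are bounded.

The policy is stationary and deterministic, so the state is eventually periodic. Since $Z$ is bounded, it is eventually periodic too. We now consider only the periodic regime, extended to all integers $t$. Neither class is silent throughout a period, because $r,\sigma>0$.

\emph{Step 2: if $Z(s)<Z(s-b)$, then}
\begin{equation}
\label{eq:low}
Z(s)\ge\max\{Z(s-1)-r,\ Z(s-a-1)-\delta\}.
\end{equation}
The first bound always holds. For the second, let $s'\le s$ be the last slot in which class 2 is not silent. Then $S_2(s',b)\ge S_2(s,b)>n_2$, so \eqref{eq:down} holds at $s'$. Class 1 has the maximum number $M$ of transmissions in each of the slots $s'+1,\dots,s$. Therefore
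\[
S_1(s,a+1)\ge S_1(s',a+1)\ge S_1(s',a)\ge n_1,
\]
which is the second bound.

\emph{Step 3: $Z$ has period $b$.}
Suppose not. Consider the residues modulo $b$ on which $Z$ is not constant, and let $v$ be the largest value of $Z$ on these residues. Take such a residue on which $v$ is attained. By periodicity, it contains slots $t$ and $s$ with
\[
Z(t)=v>Z(t-b),\qquad Z(s)<Z(s-b)\le v .
\]
By \eqref{eq:up}, we have $v\le Z(t-j)-\kappa$, where $(j,\kappa)$ is either $(1,r)$ or $(a+1,\delta)$. Since $\kappa>0$, we get $Z(t-j)>v$. By the choice of $v$, the function $Z$ is constant on the residue of $t-j$. Hence $Z(s-j)=Z(t-j)$, and \eqref{eq:low} gives
\[
Z(s)\ge Z(s-j)-\kappa\ge v ,
\]
a contradiction.

So $S_2(t,b)=n_2$ for all $t$. By Lemma~\ref{lem:win}, every class-2 source is served exactly when its age is $b$.

\emph{Step 4: no class-1 source of age above $a$ is left unserved.}
Otherwise $S_1(t,a+1)<n_1$ for some $t$. The unserved source outranks all of class 2, because $(2,b)\prec(1,a+1)$. So class 2 is silent in slot $t$, and class 1 has $M$ transmissions. This gives $S_1(t-1,a+1)\le S_1(t,a+1)<n_1$. By induction, class 2 is silent in all earlier slots, which is impossible.

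\emph{Step 5: no class-1 source of age below $a$ is served.}
Suppose that one is served in slot $t$, so that $S_1(t,a)>n_1$. If $b=1$, then class 1 has exactly $r$ transmissions in every slot. Thus $S_1(t,a)=ar\le n_1$, a contradiction.

Let $b\ge2$. Since $(1,a-1)\prec(2,b-1)$, any class-2 source of age $b-1$ would be served in slot $t$. By Step 3 there is no such source. So no class-2 source has age $b$ in slot $t+1$, and class 2 is silent in that slot. This gives $S_1(t+1,a)\ge S_1(t,a)>n_1$. By Lemma~\ref{lem:win}(b), a class-1 source of age below $a$ is served in slot $t+1$. By induction, class 2 is silent in all later slots, which is impossible.

\emph{Step 6: optimality.}
In the periodic regime, every served source is in class 1 with age at least $a$, or in class 2 with age $b$. Every unserved source is in class 1 with age at most $a$, or in class 2 with age at most $b-1$. By \eqref{eq:mid}, these are the decisions of the Whittle policy, and Lemma~\ref{lem:price} applies with $\lambda=W_1(a)$.

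By \eqref{eq:diff}, $\gamma_1=(G_1(a)+\lambda)/a=f_1(a+1)$ and $\gamma_2=(G_2(b)+\lambda)/b$. This gives the formula for $C^*$. Finally, the indices \eqref{eq:offset} assign the values $-1,-\frac12,0,\frac12,1$ to the five pairs in \eqref{eq:chain}.

We now prove (ii). If both thresholds were unbounded, the procedure would stop. So $h_1\to\infty$, while $h_2$ settles at some value $b$. Then $n_2/b\ge M$, and $(1,h)\prec(2,b)$ in the Whittle order for all $h$.

Let $g=\lfloor n_2/M\rfloor\ge b$. The stated policy is the index policy with $F_1=0$ and $F_2=1$. Under it, $S_2(t,g)\le n_2<S_2(t,g+1)$ for $t>g$. By Lemma~\ref{lem:win}, served sources have age at least $g$, and unserved class-2 sources have age at most $g$. These are the decisions of the Whittle policy, and Lemma~\ref{lem:price} applies with $\lambda=W_2(g)$.

\subsection{Proof of Theorem~\ref{thm:K}}
\label{pf:K}

For $k\ne1$, give class $k$ exactly
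\[
\lfloor tn_k/b_k\rfloor-\lfloor(t-1)n_k/b_k\rfloor
\]
transmissions in slot $t$. Give the remainder to class 1, and serve each class oldest first. These numbers are defined for all integers $t$.

For $k\ne1$, we have $S_k(t,b_k)=n_k$ and $|S_k(t,h)-hn_k/b_k|<1$. Hence $|S_1(t,h)-hr|<K-1$. The counts are integers, and $r$, $\delta$ and $\delta'$ are all at least $K-2$. Taking $h=1$, $a$ and $a+1$ therefore gives
\[
S_1(t,1)\ge0,\quad S_1(t,a)\le n_1,\quad S_1(t,a+1)\ge n_1 .
\]
In particular, every class receives between $0$ and $n_k$ transmissions per slot, so the schedule is feasible.

Apply Lemma~\ref{lem:win} from slot $H$ on. Each source of class $k\ne1$ is served exactly when its age is at least $b_k$. Served class-1 sources have age at least $a$, and unserved ones have age at most $a$. By \eqref{eq:mid}, the schedule coincides with the Whittle policy from slot $H$ on. It is optimal by Lemma~\ref{lem:price}. Its first $H-1$ slots are the warm-up.

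\subsection{Proof of Theorem~\ref{thm:three}}
\label{pf:three}

Take $\lambda=60$. We have $W_1(h)=30h(h+1)$, $W_2(h)=5h(h+1)$ and $W_3(h)=h(h+1)/2$. By \eqref{eq:diff}, the gap lengths that attain $\gamma_1$, $\gamma_2$ and $\gamma_3$ are
\[
\{1,2\},\qquad\{3,4\},\qquad\{11\},
\]
respectively. Call these lengths \emph{good}. There is an $\eta_0\in(0,60]$ such that every other length $g$ has $G_i(g)+60\ge(\gamma_i+\eta_0)g$.

Put $B_0=\gamma_1+\gamma_2+\gamma_3-60=1226/11$. The cycle \eqref{eq:cycle} has only good gaps, so it costs $B_0$. For $N=3$ this gives $C^*=B_0$. For $N>3$, insert one slot for each further source after every $J$ cycles. This gives $C^*\le B_0+O(1/J+\varepsilon J)$, where the implied constant depends only on $N$. So it suffices to show that every strong-switch-type policy costs at least $B_0+\eta_0/30$.

We may assume that sources 1, 2 and 3 are each served infinitely often, since otherwise the cost is infinite. Call a slot \emph{bad} if it is given to a source $i>3$, or if it lies in a gap of source 1, 2 or 3 whose length is not good. Repeat the lower bound of Appendix~\ref{pf:price} for these three sources. Each slot given to another source adds $60\ge\eta_0$ to the bound, and each slot of a gap that is not good adds $\eta_0$. So the cost in $T$ slots is at least
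\[
B_0T+\eta_0\cdot\#\{\text{bad slots}\}-O(1).
\]

We claim that, once all three sources have been served, any 30 consecutive slots contain a bad one. Suppose not. Source 3 is served in every eleventh slot of the window. Renumber the slots so that it is served in slots $0$ and $11$, and so that the window contains slots $-3,\dots,16$.

Source 1 is served in at least one of any two consecutive slots. So source 2 is not served in slots $-1,0,1$ or $10,11,12$. Its gaps have length at most 4, so it is served in slots $-2,2,9$ and $13$. Between slots 2 and 9 it is served exactly once, in slot 5 or slot 6. All remaining slots from 1 to 10 go to source 1. There are two cases, in which we list the ages of the first three sources.
\begin{itemize}
\item Source 2 is served in slot 5, at ages $(1,3,5)$. Then source 1 is served in slot 8, at ages $(1,3,8)$.
\item Source 1 is served in slot 5, at ages $(1,3,5)$. Then source 2 is served in slot 9, at ages $(1,3,9)$.
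\end{itemize}
In both cases, sources 1 and 2 have the same ages in the two slots, and every other source is younger in the earlier slot. The strong-switch-type property forces the earlier decision to equal the later one. This contradiction proves the claim, and hence the theorem.

\subsection{Proof of Theorem~\ref{thm:gap}}
\label{pf:gap}

Let $f_1$ take the values $0,0,1,P,P,\dots$, and let
\[
f_2(x)=f_3(x)=f_4(x)=P\ind{x\ge7},\quad f_5(x)=P\ind{x>P}.
\]
Consider the cycle that consists of
\[
1,2,3,1,5,4,1,2,3,1,4
\]
followed by $(P-12)/6$ copies of $1,2,1,3,1,4$. Its length is $P-1$. Sources 2, 3 and 4 have gaps of length at most 6. Source 1 has three gaps of length 3, and its other gaps have length 2. Hence $C^*\le3/(P-1)$.

Now fix a strong-switch-type policy. Suppose that the twelve slots $t-11,\dots,t$ all have zero cost, where $t>18$. We show that a cost of at least $P$ is incurred in one of the slots $t+1,\dots,t+P+1$.

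Let $t-7\le s\le t$. Since slot $s$ has zero cost, the six slots before it contain sources 2, 3 and 4. Since slots $s-4$, $s-2$ and $s$ have zero cost, those six slots also contain three services of source 1. All these windows of six slots thus have the same content. So the schedule has period 6 on slots $t-13,\dots,t-1$. Source 1 appears in any two consecutive slots there, so the pattern is $1,i,1,j,1,k$ with $\{i,j,k\}=\{2,3,4\}$.

This pattern continues until source 5 is next served. Indeed, suppose that it has continued up to slot $s-1$, where $s\ge t$. The states in slots $s$ and $s-6$ differ only in that source 5 is younger in slot $s-6$. If a source other than 5 is served in slot $s$, then by the strong-switch-type property it is the source served in slot $s-6$.

If source 5 is not served in slots $t,\dots,t+P-1$, then it costs $P$ in slot $t+P$. Otherwise it displaces a source of the pattern in some slot $s\le t+P-1$.
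\begin{itemize}
\item If it displaces source 2, 3 or 4, then that source has age 7 in slot $s+1$.
\item If it displaces source 1, then in slot $s+1$ source 1 has age 3 and one of sources 2, 3, 4 has age 6. Only one of the two can be served, and the other costs $P$ in slot $s+2$.
\end{itemize}

Finally, take any $2P+1$ consecutive slots after slot 18. Divide the first $P$ of them into blocks of twelve. Either every block costs at least 1, or some block has zero cost and a cost of $P$ follows within the interval. In both cases the interval costs at least $P/12$. The average cost is therefore at least $P/(12(2P+1))\ge1/25$.

\subsection{Proof of Theorem~\ref{thm:ur}}
\label{pf:ur}

We first consider bounded costs and a discount factor $\beta<1$. The value iterates, started from $0$, are non-decreasing in every age and symmetric within each class. Resetting the oldest source of a class gives a sorted age vector no larger than resetting any other. So only the class has to be chosen.

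For a sorted vector $x=(x_1,\dots,x_n)$, define
\begin{align*}
Ux&=(x_1+1,\dots,x_n+1),\\
Rx&=(1,x_1+1,\dots,x_{n-1}+1).
\end{align*}
Let $c(s)$ be the cost of state $s$, and put
\begin{align*}
Q_1V(x,y)&=p_1V(Rx,Uy)+(1-p_1)V(Ux,Uy),\\
Q_2V(x,y)&=p_2V(Ux,Ry)+(1-p_2)V(Ux,Uy).
\end{align*}
Value iteration maps $V$ to $c+\beta\mu$, where $\mu=\min\{Q_1V,Q_2V\}$.

The states form a lattice under $\sqsubseteq$. The maps $U$ and $R$ preserve coordinatewise minima and maxima. We show that value iteration preserves the following two properties, which hold for $V=0$.
\begin{itemize}
\item[(A)] $V(s\vee s')+V(s\wedge s')\le V(s)+V(s')$ for all $s,s'$.
\item[(B)] $Q_2V-Q_1V$ is non-decreasing with respect to $\sqsubseteq$.
\end{itemize}
Both are preserved by non-negative linear combinations. The cost $c$ satisfies (A) with equality. It satisfies (B) because
\begin{align*}
(Q_2c-Q_1c)(x,y)={}&p_1\big(f_1(x_{n_1}+1)-f_1(1)\big)\\
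&-p_2\big(f_2(y_{n_2}+1)-f_2(1)\big).
\end{align*}
So we assume (A) and (B) for $V$, and prove them for $\mu$.

\emph{Property (A).} This step is the standard argument of \cite{topkis}. Each $Q_kV$ satisfies (A), which settles the case in which the same class is minimizing at $s$ and $s'$. Otherwise, say that class 1 is minimizing at $s$ and class 2 at $s'$. By (A) and then (B),
\begin{align*}
Q_1V(s\vee s')-Q_1V(s)&\le Q_1V(s')-Q_1V(s\wedge s')\\
&\le Q_2V(s')-Q_2V(s\wedge s').
\end{align*}
Rearranging gives $\mu(s\vee s')+\mu(s\wedge s')\le\mu(s)+\mu(s')$.

\emph{Property (B).} Both properties are unchanged if we exchange the classes and reverse the order. So it suffices to compare $(x,y)$ with $(x',y)$, where $x\le x'$. For a function $\psi$, write $\Delta\psi=\psi(x',y)-\psi(x,y)$. We must show that $\Delta Q_2\mu\ge\Delta Q_1\mu$.

By (B), $\mu-Q_1V$ is non-decreasing and $\mu-Q_2V$ is non-increasing. The operators $Q_k$ preserve monotonicity, so
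\[
\Delta Q_2\mu\ge\Delta Q_2Q_1V,\qquad \Delta Q_1\mu\le\Delta Q_1Q_2V .
\]
It remains to compare the two orders of service. Let $X$ equal $R$ with probability $p_1$, and $U$ otherwise. Define $Y$ independently in the same way from $p_2$. Then
\begin{align*}
Q_2Q_1V(x,y)&=\mathbb{E}\,V(XUx,UYy),\\
Q_1Q_2V(x,y)&=\mathbb{E}\,V(UXx,YUy).
\end{align*}
For any sorted vector $z$, the vectors $RUz$ and $URz$ differ only in their first coordinate, which is 1 and 2 respectively. Fix $X$ and $Y$, and set
\[
u=(XUx',UYy),\qquad w=(UXx,YUy).
\]
Then
\[
u\wedge w=(XUx,UYy),\qquad u\vee w=(UXx',YUy).
\]
By (A), $V(u)-V(u\wedge w)\ge V(u\vee w)-V(w)$. Taking expectations gives $\Delta Q_2Q_1V\ge\Delta Q_1Q_2V$, as required.

Value iteration converges, so the optimal discounted value satisfies (B). The policy that selects class 1 exactly when $Q_1V\le Q_2V$ is then discount-optimal and satisfies (ii) and (iii).

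\emph{Average cost.} We use the vanishing discount method \cite{sennott}. For an integer $L\ge2$, take the costs $\min\{f_k,L\}$ and the discount factor $\beta_L=1-1/L$. Let $c_L$, $V_L$ and $\pi_L$ be the corresponding state cost, value and policy. Let $e$ be the state in which all ages are 1, and put
\[
\rho_L=(1-\beta_L)V_L(e),\qquad \phi_L=V_L-V_L(e)\ge0 .
\]
The Bellman equation reads $\rho_L+\phi_L=c_L+\beta_L\min_kQ_k\phi_L$. Along a subsequence, $\rho_L\to\rho\in[0,\infty]$, $\phi_L\to\phi$ pointwise in $[0,\infty]$, and $\pi_L\to\pi$ pointwise. The policy $\pi$ satisfies (ii) and (iii).

For any non-negative sequence $(z_t)$, the Abelian inequality states that
\[
\limsup_{\beta\uparrow1}(1-\beta)\sum_{t\ge1}\beta^{t-1}z_t\le\limsup_{T\to\infty}\frac1T\sum_{t=1}^Tz_t .
\]
Since $V_L(e)\le V_L(s)$ for all $s$, every policy has cost at least $\rho$ from every initial state. If $\rho=\infty$, there is nothing more to prove. Otherwise, since each state has at most two successors under each action, we may pass to the limit:
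\begin{equation}
\label{eq:acoe}
\rho+\phi=c+Q_\pi\phi=c+\min_kQ_k\phi .
\end{equation}
Here transitions of probability zero are omitted.

We check that $\phi$ is finite everywhere. Let $E=\{s:\phi(s)<\infty\}$. It contains $e$ and is closed under decreasing the ages. By \eqref{eq:acoe}, it is closed under the transitions of $\pi$. It also contains every state whose successors under some action all lie in $E$.

Let $n$ be the number of sources with $p_i=1$. Run $\pi$ from $e$, and let every transmission by any other source fail. The state $s_t$ in slot $t$ lies in $E$, and its unreliable sources have age $t$. For $t\ge n$, the ages of its reliable sources are at least some permutation of $1,\dots,n$.

Now start from an arbitrary state $s$, and take $t$ large. Serving the reliable sources once each, with the classes in a suitable order, leads with certainty to a state whose sorted ages are at most those of $s_t$. Hence $s\in E$.

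Iterating \eqref{eq:acoe} and using $\phi\ge0$, the expected cost of $\pi$ in $T$ slots from $s$ is at most $\rho T+\phi(s)$. So $\pi$ is optimal from every initial state.

\subsection{Proof of Theorem~\ref{thm:urno}}
\label{pf:urno}

Give a reward of 2 for each delivery from source 3. Give a reward of $\min\{h,4\}$ for each delivery from source 1 or 2 at age $h$. The cost in $T$ slots is then $4T$ minus the total reward, up to a bounded error.

Let $uv$ denote the sorted ages of sources 1 and 2, capped at 4. From slot 4 on, this reduced state is one of the seven listed below. The table defines a function $\phi$, and gives the \emph{score} of each action:
\[
26\,(\text{reward on success}-2)+\phi(\text{next state on success}).
\]

\begin{center}
\begin{tabular}{|c|r|r|r|r|}
\hline
state & $\phi$ & source 3 & older & younger\\ \hline\hline
12 & $-37$ & $\mathbf{-18}$ & $-37$ & $-50$\\
13 & $-24$ & $\mathbf{-5}$ & $-11$ & $-40$\\
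23 & $-18$ & $0$ & $\mathbf{2}$ & $-14$\\
14 & $-14$ & $-5$ & $\mathbf{15}$ & $-40$\\
24 & $-5$ & $0$ & $\mathbf{28}$ & $-14$\\
34 & $0$ & $0$ & $\mathbf{38}$ & $12$\\
44 & $0$ & $0$ & $\mathbf{38}$ & $\mathbf{38}$\\ \hline
\end{tabular}
\end{center}

A failure changes the reduced state in the same way as serving source 3. Each row satisfies
\[
19+\phi=\tfrac12(\text{score of source 3})+\tfrac12(\text{largest score}),
\]
which is the average-reward Bellman equation. Call an action a \emph{mistake} if its score is not the largest. A mistake lowers the score by at least 2. Summing over slots, the expected cost in $T$ slots is at least
\[
\tfrac{59}{26}T+\tfrac1{26}\,\mathbb{E}[\#\text{mistakes}]-O(1).
\]
A policy that makes no mistakes has cost exactly $59/26$. Hence $C^*=59/26$.

Now fix a strong-switch-type policy and any state in slot 4 or later. We show that some sequence of at most nine channel outcomes leads to a mistake within ten slots. Suppose not.

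Three failures lead to the reduced state 44, and two successes then lead to 12. Say that the ages are now $(1,2,z)$; the case $(2,1,z)$ is symmetric. Source 3 is served.
\begin{itemize}
\item A failure leads to $(2,3,z+1)$, where the policy must serve source 2.
\item Four successes lead through $(2,3,1)$, $(3,1,2)$ and $(4,2,1)$ to $(1,3,2)$, where the policy must serve source 3.
\end{itemize}
Since $z+1\ge2$, the first decision and the strong-switch-type property force the policy to serve source 2 in state $(1,3,2)$. This is a contradiction.

So every block of ten slots contains a mistake with conditional probability at least $2^{-9}$. The theorem follows with $\eta=2^{-9}/260$.

\end{document}
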